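\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\phi}

\title{Stably trivial continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

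\begin{abstract}
  We construct a continuum on which all generalised cohomology
  theories vanish, but such that none of its suspensions has trivial
  shape. Thus there is no Whitehead theorem for the Spanier--Whitehead
  category of compacta, even when all cohomology theories are used at
  once. The same continuum distinguishes any two homotopy classes of
  maps between finite simply connected torsion complexes, and none of
  its smash powers becomes trivial after suspension. The proof
  combines Miller's theorem with the vanishing of certain phantom
  maps.
\end{abstract}

\maketitle

\section{Introduction}

This note compares two ways of stabilising the shape category. Write
pointed compacta $X$ and $Y$ as limits of inverse sequences $(X_m)$ and
$(Y_n)$ of finite complexes. One may first form the shape category and
then invert the suspension; this gives the \emph{Spanier--Whitehead
  category of compacta}. Or one may first pass to finite spectra and
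then to sequences; this gives the \emph{stable shape category}
\cite{He1981,Li1959}. There is a comparison functor, given on morphisms
by
\begin{equation}\label{eq:comparison}
  \colim_k\lim_n\colim_m\,[\Si^kX_m,\Si^kY_n]\lto
  \lim_n\colim_m\colim_k\,[\Si^kX_m,\Si^kY_n].
\end{equation}

A compactum is zero in the first category when one of its suspensions
has trivial shape. It is zero in the second when all reduced
cohomology theories vanish on it, and then we call it \emph{stably
  trivial}. In finite dimensions the two conditions are equivalent.
The Whitehead problem in this setting asks whether they are always
equivalent. The answer is negative.

\begin{thm}\label{th:main}
  There is a stably trivial continuum $X$ such that $\Si^kX^{\wedge j}$
  has non-trivial shape for all $j\ge 1$ and $k\ge 0$. In particular,
  the functor \eqref{eq:comparison} does not reflect isomorphisms.
\end{thm}

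In fact, a stably trivial continuum can see all maps between finite
torsion complexes. Here a \emph{torsion complex} is a simply connected
CW complex whose reduced integral homology groups are finite.

\begin{thm}\label{th:faithful}
  The continuum $X$ can be chosen so that, for every finite torsion
  complex $Z$ and every finite simply connected complex $K$, some map
  $X\to Z$ induces an injection $[Z,K]\to[X,K]$.
\end{thm}

Both statements are special cases of Theorem~\ref{th:general}, which
also provides $2^{\aleph_0}$ examples that remain distinct after any
number of suspensions.

Let us explain the construction. For a finite torsion complex $Z$, the
homotopy fibre $\Phi Z$ of $Z\to\Om^\infty\Si^\infty Z$ comes with a
stably null map $\Phi Z\to Z$. Nevertheless, finite simply connected
targets cannot tell $\Phi Z$ from $Z$. The complex $\Phi Z$ is
infinite in general, but it supports no essential phantom maps into
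such targets. So any finite amount of information is retained by a
finite subcomplex, and we can iterate.

Failures of the Whitehead theorem for infinite-dimensional compacta
are classical. The examples of Kahn \cite{Ka1965}, Taylor
\cite{Ta1975}, and Draper and Keesling \cite{DK1976} rest on Adams'
self-maps \cite{Ad1966}. They are detected by $K$-theory, so they are
not stably trivial. The curve of Case and Chamberlin \cite{CC1960} is
stably trivial and has non-trivial shape, but its first suspension has
trivial shape. For stable Whitehead theorems under dimension
hypotheses, and for the role of stable cohomotopy, see
\cite{MS1995,No2003}. The case treated here is the one left undecided
by these results. We do not know a source that records it explicitly
as a problem.

The ingredients of the proof are known, and our contribution is their
combination. That infinite loop spaces are invisible to finite
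complexes, and its consequence for homotopy fibres, are due to
McGibbon \cite{Mc1997}; we include a proof of the case we need. The
idea of using Miller's theorem \cite{Mi1984} to keep a map essential
along an inverse sequence is due to Dydak and Walsh \cite{DW1993} and
was developed further by Levin \cite{Le2001}.

\section{Compacta and sequences of complexes}

Spaces and maps are pointed. We write $\Si$ for the reduced suspension,
$\Map_*(Y,K)$ for the space of pointed maps, and $[Y,K]$ for the set of
pointed homotopy classes. Homotopy fibres and loop spaces are tacitly
replaced by CW approximations. Let $\K$ denote the class of finite
simply connected CW complexes.

A \emph{compactum} is a compact metrisable space, and a
\emph{continuum} is a connected compactum. A compactum has
\emph{trivial shape} if every map to a CW complex is freely
null-homotopic.

Let $X$ be the limit of a sequence $\cdots\to X_2\to X_1\to X_0$ of
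finite complexes. For every CW complex $K$ there is a natural
bijection
\[\colim_n\,[X_n,K]\xto{\ \sim\ }[X,K],\]
and likewise for free homotopy classes \cite[I.5]{MS1982}. In
particular, free and pointed classes agree when $K$ is simply
connected. For a finite complex $A$ and $j\ge1$, the canonical map
$X^{\wedge j}\wedge A\to\lim_n(X_n^{\wedge j}\wedge A)$ is a continuous
bijection between compacta. Thus
\begin{equation}\label{eq:continuity}
  \colim_n\,[X_n^{\wedge j}\wedge A,K]\xto{\ \sim\ }[X^{\wedge j}\wedge A,K].
\end{equation}

\begin{defn}
  The reduced \v Cech cohomology of $X$ with coefficients in a
  spectrum $E$ is $\widetilde E^*(X)=\colim_n\widetilde E^*(X_n)$. We
  call $X$ \emph{stably trivial} if $\widetilde E^*(X)=0$ for all $E$.
  A map $f$ is \emph{stably null} if $\Si^\infty f=0$.
\end{defn}

\begin{lem}\label{le:trivial}
  The compactum $X$ is stably trivial if and only if for each $n$
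  there is $m\ge n$ such that $X_m\to X_n$ is stably null.
\end{lem}
\begin{proof}
  The condition is clearly sufficient. For the converse, take
  $E=\Si^\infty X_n$ and consider the class of the identity in
  $\widetilde E^0(X_n)$.
\end{proof}

The following well-known observation shows that any example has to be
infinite-dimensional.

\begin{prop}
  If $X$ is stably trivial and $\dim X\le d$, then $\Si^{d+2}X$ has
  trivial shape.
\end{prop}
\begin{proof}
  We may assume $\dim X_n\le d$ for all $n$. Then $\Si^{d+2}X_m$ has
  dimension at most $2d+2$, and $\Si^{d+2}X_n$ is $(d+1)$-connected.
  By Freudenthal's suspension theorem, a stably null map between them
  is null. Now apply Lemma~\ref{le:trivial}.
\end{proof}

\section{Negligible spaces}

\begin{defn}
  A connected space $F$ is \emph{negligible} if $\Map_*(F,K)$ is
  weakly contractible for all $K\in\K$.
\end{defn}

We use two published results. The first is Miller's theorem
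\cite[Theorem~A]{Mi1984}: for a locally finite discrete group $G$ and
a connected finite-dimensional CW complex $K$, the space
$\Map_*(BG,K)$ is weakly contractible. Thus $BG$ is negligible.

The second is the theorem of Barratt, Priddy and Quillen
\cite{BP1972}. Let $\bbS$ denote the sphere spectrum and $\bbS'$ the
fibre of $\bbS\to H\bbZ$, so that $\Om^\infty\bbS'$ is the base point
component of $\Om^\infty\bbS$. Then there is a map
$B\mathfrak S_\infty\to\Om^\infty\bbS'$ inducing an isomorphism in
integral homology, where $\mathfrak S_\infty$ is the union of the
finite symmetric groups.

The next statement is known as Zabrodsky's lemma; see
\cite[\S9]{Mi1984} and \cite[1.H]{DF1996}.

\begin{lem}\label{le:zabrodsky}
  Let $F\to E\to B$ be a fibre sequence of connected spaces with $F$
  negligible. Then $\Map_*(B,K)\to\Map_*(E,K)$ is a weak equivalence
  for all $K\in\K$.
\end{lem}
\begin{proof}
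  For unpointed mapping spaces, the inclusion $K\to\Map(F,K)$ of the
  constant maps is a weak equivalence. The space $E$ is the homotopy
  colimit, over the simplices of $B$, of spaces equivalent to $F$.
  Mapping into $K$ turns this into a homotopy limit, and it follows
  that $\Map(B,K)\to\Map(E,K)$ is a weak equivalence. Now take the
  fibres of evaluation at the base points.
\end{proof}

We note two special cases.
\begin{enumerate}
\item[(N1)] If $F$ and $B$ are negligible, then so is $E$.
\item[(N2)] If $B$ is simply connected and $\Om B$ is negligible, then
  so is $B$.
\end{enumerate}

\begin{exm}\label{ex:EM}
  For a finite abelian group $\pi$ and $n\ge1$, the space $K(\pi,n)$
  is negligible. This follows from Miller's theorem and (N2).
\end{exm}

\begin{exm}\label{ex:sphere}
  The space $\Om^\infty\Si^n\bbS'$ is negligible for all $n\ge0$.
\end{exm}
\begin{proof}
  By (N2) it suffices to treat $n=0$. The cofibre $C$ of
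  $B\mathfrak S_\infty\to\Om^\infty\bbS'$ is acyclic. For $K\in\K$,
  obstruction theory gives $[\Si^iC,K]=*$ for all $i\ge0$, since $K$
  is simply connected. So the outer terms of the fibre sequence
  \[\Map_*(C,K)\lto\Map_*(\Om^\infty\bbS',K)\lto
    \Map_*(B\mathfrak S_\infty,K)\]
  are weakly contractible, and hence so is the middle one.
\end{proof}

The following is the case of McGibbon's theorem \cite{Mc1997} that we
need.

\begin{prop}\label{pr:infinite-loop}
  Let $V$ be a finite spectrum with cells in positive dimensions and
  with finite integral homology. Then $\Om^\infty V$ is negligible.
\end{prop}
\begin{proof}
  Consider the fibre sequence of connected spaces
  \[\Om^\infty(V\wedge\bbS')\lto\Om^\infty V\lto\Om^\infty(V\wedge H\bbZ).\]
  The base is a finite product of spaces $K(H_nV,n)$ with $n\ge1$. It
  is negligible by Example~\ref{ex:EM} and (N1).

  For the fibre we use induction on the number of cells. If a finite
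  spectrum $W$ is obtained from $W'$ by attaching an $n$-cell, and all
  cells have positive dimension, then
  \[\Om^\infty(W'\wedge\bbS')\lto\Om^\infty(W\wedge\bbS')\lto
    \Om^\infty\Si^n\bbS'\]
  is a fibre sequence of connected spaces. Thus
  $\Om^\infty(V\wedge\bbS')$ is negligible by Example~\ref{ex:sphere}
  and (N1). A final application of (N1) completes the proof.
\end{proof}

\section{Torsion complexes and phantom maps}

From now on we fix a non-empty set $P$ of primes. A finite abelian
group is a \emph{$P$-group} if all prime divisors of its order lie in
$P$. A \emph{$P$-torsion complex} is a simply connected CW complex
whose reduced integral homology groups are finite $P$-groups. By
Serre's theory \cite{Se1953}, it is equivalent to ask that its
homotopy groups be finite $P$-groups. In that case the same holds for
its stable homotopy groups.

\begin{lem}\label{le:exhaustion}
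  Every $P$-torsion complex is homotopy equivalent to the union of a
  chain $F_1\subseteq F_2\subseteq\cdots$ of finite $P$-torsion
  subcomplexes.
\end{lem}
\begin{proof}
  Take a homology decomposition \cite[Theorem~4H.3]{Ha2002}. Its
  $i$-th stage is simply connected, has the homology of the given
  complex in degrees at most $i$, and has no homology in higher
  degrees. Each stage arises from the previous one by attaching the
  cone on a Moore space for a finite group, so it can be taken finite.
\end{proof}

\begin{lem}\label{le:finite}
  Let $Y$ be a finite complex with finite reduced integral homology,
  and let $K\in\K$. Then $\Map_*(Y,K)$ has finitely many components,
  each with finite fundamental group.
\end{lem}
\begin{proof}
  The groups $\pi_nK$ are finitely generated \cite{Se1953}, and the
  Postnikov tower $(K_n)$ of $K$ consists of principal fibrations.
  Every non-empty fibre of
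  \[\Map_*(Y,K_n)\lto\Map_*(Y,K_{n-1})\]
  is therefore equivalent to $\Map_*(Y,K(\pi_nK,n))$. The homotopy
  groups of this space are $\widetilde H^{n-i}(Y;\pi_nK)$ for $i\ge0$,
  and they are finite. By induction the assertion holds for each $K_n$
  in place of $K$. For $n>\dim Y+1$, the map
  $\Map_*(Y,K)\to\Map_*(Y,K_n)$ is bijective on components and on
  fundamental groups.
\end{proof}

Next we exclude phantom phenomena, using Milnor's exact sequence
\cite{Mi1962}.

\begin{lem}\label{le:phantom}
  Let $Y$ be the union of a chain $Y_1\subseteq Y_2\subseteq\cdots$ of
  finite subcomplexes with finite reduced integral homology, and let
  $K\in\K$. Then every finite subset of $[Y,K]$ maps injectively to
  $[Y_i,K]$ for $i\gg0$.
\end{lem}
\begin{proof}
  The space $\Map_*(Y,K)$ is the limit of the tower of fibrations
  $\Map_*(Y_i,K)$. Given $g\colon Y\to K$, the classes in $[Y,K]$ that
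  agree with $g$ on every $Y_i$ correspond to the elements of
  \[{\lim_i}^1\,\pi_1\bigl(\Map_*(Y_i,K),g|_{Y_i}\bigr);\]
  see \cite[IX.3.1]{BK1972}. These groups are finite by
  Lemma~\ref{le:finite}. So the tower satisfies the Mittag-Leffler
  condition, and its $\lim^1$ is trivial. Thus two distinct classes
  differ on some $Y_i$, and then on all larger ones.
\end{proof}

\section{The fibre of the stabilisation map}

For a space $Z$, let $\Phi Z$ denote the homotopy fibre of the unit
$Z\to\Om^\infty\Si^\infty Z$, and let $q\colon\Phi Z\to Z$ be the
projection.

\begin{prop}\label{pr:fibre}
  Let $Z$ be a finite $P$-torsion complex.
  \begin{enumerate}
  \item The map $q$ is stably null, and $\Phi Z$ is a $P$-torsion
    complex.
  \item For every $j\ge1$, every CW complex $A$, and every $K\in\K$,
    the map $q$ induces a bijection
    \[[Z^{\wedge j}\wedge A,K]\xto{\ \sim\ }[(\Phi Z)^{\wedge j}\wedge A,K].\]
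  \end{enumerate}
\end{prop}
\begin{proof}
  (1) The map $\Si^\infty q$ is adjoint to the composite
  $\Phi Z\to Z\to\Om^\infty\Si^\infty Z$, which is null. The map from
  the homotopy groups of $Z$ to its stable homotopy groups is
  bijective in degrees at most $2$, so $\Phi Z$ is simply connected.
  The long exact sequence shows that its homotopy groups are finite
  $P$-groups.

  (2) The homotopy fibre of $q$ is $\Om^\infty V$ for
  $V=\Si^{-1}\Si^\infty Z$. Since $Z$ is simply connected, we may take
  the cells of $V$ in positive dimensions. So $\Om^\infty V$ is
  negligible by Proposition~\ref{pr:infinite-loop}, and
  Lemma~\ref{le:zabrodsky} gives a weak equivalence
  $\Map_*(Z,K)\to\Map_*(\Phi Z,K)$. Applying $[B,-]$ for a CW complex
  $B$ yields a bijection
  \[[Z\wedge B,K]\xto{\ \sim\ }[\Phi Z\wedge B,K].\]
  Use this for $B=Z^{\wedge a}\wedge(\Phi Z)^{\wedge b}\wedge A$ with
  $a+b=j-1$, in order to replace the factors one at a time.
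\end{proof}

A \emph{test} is a triple $(j,A,K)$ consisting of an integer $j\ge1$,
a finite complex $A$, and a complex $K\in\K$. We say that a map
$f\colon Y\to Z$ \emph{passes} this test if the induced map
\[(f^{\wedge j}\wedge\id_A)^*\colon[Z^{\wedge j}\wedge A,K]\lto
  [Y^{\wedge j}\wedge A,K]\]
is injective. The maps passing a fixed test are closed under
composition, and if a composite $fg$ passes, then so does $f$. In
particular, a map with a section passes every test.

\begin{cor}\label{co:step}
  Given a finite $P$-torsion complex $Z$ and finitely many tests,
  there are a finite $P$-torsion complex $Z'$ and a stably null map
  $Z'\to Z$ that passes all of them.
\end{cor}
\begin{proof}
  Write $\Phi Z\simeq\bigcup_iF_i$ as in Lemma~\ref{le:exhaustion}.
  Each map $F_i\to Z$ is stably null, because it factors through $q$.

  Fix a test $(j,A,K)$. The set $[Z^{\wedge j}\wedge A,K]$ is finite
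  by Lemma~\ref{le:finite}, and it embeds into
  $[(\Phi Z)^{\wedge j}\wedge A,K]$ by Proposition~\ref{pr:fibre}. We
  have
  \[(\Phi Z)^{\wedge j}\wedge A\simeq\bigcup_iF_i^{\wedge j}\wedge A,\]
  and each term of this union has finite reduced homology by the
  K\"unneth formula. Thus $F_i\to Z$ passes the test for $i\gg0$, by
  Lemma~\ref{le:phantom}. It remains to take $Z'=F_i$ with $i$ large
  enough for all of the given tests.
\end{proof}

\section{The continuum}

\begin{thm}\label{th:general}
  For every non-empty set $P$ of primes there is a stably trivial
  continuum $X_P$ with the following properties.
  \begin{enumerate}
  \item It is the limit of a sequence of finite $P$-torsion complexes.
  \item For every finite $P$-torsion complex $Z$ and every test, there
    is a map $X_P\to Z$ that passes the test.
  \end{enumerate}
\end{thm}
\begin{proof}
  There are only countably many homotopy types of finite complexes. So
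  we can choose a sequence $t_0,t_1,\ldots$ containing every test up
  to homotopy equivalence. We also choose a sequence $Z_0,Z_1,\ldots$
  of finite $P$-torsion complexes in which every homotopy type occurs
  infinitely often.

  Set $X_0=Z_0$ and suppose that $X_n$ has been defined.
  Corollary~\ref{co:step} provides a finite $P$-torsion complex $X'_n$
  and a stably null map $X'_n\to X_n$ passing $t_0,\ldots,t_n$. Set
  $X_{n+1}=X'_n\vee Z_{n+1}$, and define the bonding map to be the
  composite
  \[X_{n+1}\lto X'_n\lto X_n,\]
  where the first map collapses $Z_{n+1}$. This composite is stably
  null. It passes $t_0,\ldots,t_n$, since the first map has a section.

  Let $X_P=\lim_nX_n$. This is a continuum satisfying (1), and it is
  stably trivial by Lemma~\ref{le:trivial}.

  For (2), fix $Z$ and a test $t_i$. Choose $n\ge i$ with
  $Z_n\simeq Z$. For every $m\ge n$ the bonding map $X_{m+1}\to X_m$
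  passes $t_i$. It follows from \eqref{eq:continuity} that the
  projection $X_P\to X_n$ passes $t_i$. The retraction $X_n\to Z_n$
  passes every test. Thus the composite $X_P\to X_n\to Z_n\simeq Z$
  has the required property.
\end{proof}

We spell out some consequences. For a prime $p$ and $r\ge3$, let
$M_p^r=S^{r-1}\cup_pe^r$ denote the Moore space.

\begin{cor}\label{co:smash}
  Let $A$ be a finite complex and $j\ge1$. Then $X_P^{\wedge j}\wedge A$
  has trivial shape if and only if $\widetilde H_*(A;\bbF_p)=0$ for
  all $p\in P$.
\end{cor}
\begin{proof}
  If all these homology groups vanish, then the reduced integral
  homology of $A$ is finite of order prime to $P$. Each
  $X_n^{\wedge j}\wedge A$ is then simply connected and acyclic, hence
  contractible.

  Suppose now that $\widetilde H_*(A;\bbF_p)\ne0$ for some $p\in P$.
  Set $Z=M_p^3$ and $K=Z^{\wedge j}\wedge A$. Then $K$ belongs to
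  $\K$, and it has non-zero reduced mod $p$ homology. So its identity
  is essential. Choose $\p\colon X_P\to Z$ passing the test $(j,A,K)$.
  Then $\p^{\wedge j}\wedge\id_A$ is an essential map from
  $X_P^{\wedge j}\wedge A$ to $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:faithful}]
  Let $X=X_P$, where $P$ is the set of all primes. For
  Theorem~\ref{th:main}, take $A=S^k$ in Corollary~\ref{co:smash}. The
  map from $X$ to a point is then invertible in the stable shape
  category, but not in the Spanier--Whitehead category. For
  Theorem~\ref{th:faithful}, apply Theorem~\ref{th:general} to the
  test $(1,S^0,K)$.
\end{proof}

The non-triviality is already visible in unstable cohomotopy.

\begin{exm}
  Let $r\ge3$. Then every term of the sequence
  \[[X_P,S^r]\lto[\Si X_P,S^{r+1}]\lto[\Si^2X_P,S^{r+2}]\lto\cdots\]
  is non-trivial, while its colimit is zero.
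\end{exm}
\begin{proof}
  The colimit is the $r$-th stable cohomotopy group of $X_P$, so it
  vanishes. For $p\in P$, the pinch map $\Si^kM_p^r\to S^{r+k}$ is
  non-zero in mod $p$ homology. Compose it with the $k$-fold
  suspension of a map $X_P\to M_p^r$ that passes the test
  $(1,S^k,S^{r+k})$.
\end{proof}

\begin{cor}
  If $P\ne P'$, then no suspension of $X_P$ is shape equivalent to a
  suspension of $X_{P'}$. Thus the functor \eqref{eq:comparison}
  annihilates $2^{\aleph_0}$ pairwise non-isomorphic objects.
\end{cor}
\begin{proof}
  We claim that $\Si^kX_P$ admits an essential map to a finite
  $\{p\}$-torsion complex if and only if $p\in P$. This property is a
  shape invariant, so the claim implies the assertion.

  For $p\in P$, such a map was found in the proof of
  Corollary~\ref{co:smash}. If $p\notin P$ and $K$ is a
  $\{p\}$-torsion complex, then $\widetilde H^i(\Si^kX_n;\pi_iK)=0$
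  for all $i$ and $n$. Obstruction theory and \eqref{eq:continuity}
  give $[\Si^kX_P,K]=*$.
\end{proof}

\begin{rem}
  The torsion hypothesis in Theorem~\ref{th:general} cannot be
  dropped. Let $X=\lim_nX_n$ be any stably trivial compactum and
  $\p\colon X\to S^3$ any map. Then $\p$ is represented by a stably
  null map $\p_n\colon X_n\to S^3$ for some $n$. We have
  \[[\Si^2X_n,S^5]\otimes\bbQ\cong H^5(\Si^2X_n;\bbQ),\]
  so $\Si^2\p_n$ has finite order. The homomorphism
  $[S^5,S^5]\to[\Si^2X,S^5]$ induced by $\Si^2\p$ therefore has finite
  image. Hence no map $X\to S^3$ passes the test $(1,S^2,S^5)$.
\end{rem}

\end{document}
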